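\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}[1][]
  {\par\medbreak{\noindent\bfseries Proof#1\quad}}
  {\hfill $\blacksquare$\bigbreak}
\newcommand{\co}{\mathrm{co}\,}

\begin{document}

\title{Non-Bayesian Learning in Misspecified Models:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bervoets, Faure and Renou show that an agent who increasingly underreacts to news ends up predicting with the best mixture of her models, even when every one of them is wrong. We give an elementary proof of their theorem, under the same assumptions. It rests on one entropy inequality and on Hoeffding's bound for independent variables, and uses neither differential equations nor martingales.
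\end{abstract}

\section{Introduction}\label{sec:intro}

A Bayesian whose models are all wrong settles on the least wrong of them \citep{berk}. \citet{bfr}, henceforth BFR, show that a more cautious agent can do better. After the $n$-th observation, their agent moves only part of the way to the Bayesian posterior:
\[
(\text{new belief})=(1-\gamma_n)\times(\text{old belief})+\gamma_n\times(\text{Bayesian posterior}).
\]
Their main theorem says that, when the weights $\gamma_n$ vanish at a suitable rate, her beliefs approach the set of \emph{best beliefs}: those whose mixture of the models is closest to the truth in Kullback-Leibler divergence. We give a short proof of this theorem in its full generality. The weights need not be monotone or square summable, and the best belief need not be unique or interior.

\medskip

BFR approximate the beliefs by a differential equation, for which the fit of the agent's prediction is a Lyapunov function. A limit-set theorem from stochastic approximation then confines the beliefs, in the long run, to the rest points of that equation. Most of the work comes afterwards, because the boundary of the simplex carries rest points that are not best beliefs, sometimes a continuum of them. BFR decompose the rest points into convex components, construct a repelling direction for each unwanted component, and show that the process does not converge to it.

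\medskip

These steps become unnecessary if we track a different quantity. Let $D$ be the relative entropy of the \emph{nearest best belief} with respect to the agent's belief. To first order and on average, $D$ falls at a rate no smaller than the \emph{gap in fit} between the best mixture and the agent's prediction. This is true however close the agent is to the boundary, so the unwanted rest points never enter the argument.

\medskip

To turn this observation into a proof, we group the periods into blocks of small total weight $t$. Within a block the belief hardly moves, and in late blocks the weighted frequencies of the observations are close to the true probabilities. It follows that, eventually,
\[
(D\text{ after the block})\le (D\text{ before the block})-t\times(\text{gap in fit})+\text{constant}\times t^2.
\]
Hence $D$ falls by a fixed amount whenever it is not small, and it can never rise by much. Being nonnegative, it must become small and stay small.

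\medskip

The ingredients have precedents, which Section \ref{sec:lit} details. The updating rule is known in statistics as predictive recursion, and the one-period entropy estimate comes from that literature \citep{gt,tmg,mt}, where the weights are square summable. Measuring entropy from a set of optimizers is a device from mirror descent \citep{zhou}, and blocks are standard in stochastic approximation \citep{benaim}. Our contribution is to combine them into a direct proof that covers all the weights allowed by BFR.

\section{The Problem}\label{sec:model}

We adopt the setting of BFR. The sets $X$ of observations and $\Theta$ of parameters are finite. The observations $x_1,x_2,\dots$ are independent draws from $p^*\in\Delta(X)$. The agent entertains the models $\mathcal P=\{p_\theta:\theta\in\Theta\}\subset\Delta(X)$, and $p^*$ may or may not be one of them. All these distributions have full support. A belief is a point $q$ of $\mathbf S:=\Delta(\Theta)$, and the prediction it induces is $p_q:=\sum_\theta q_\theta p_\theta$.

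\medskip

Starting from a prior $q_0$ in the interior of $\mathbf S$, the agent updates according to
\begin{equation}\label{CBay}\tag{C-Bay}
q_n=(1-\gamma_n)\,q_{n-1}+\gamma_n B(q_{n-1},x_n),\qquad\text{where } B_\theta(q,x):=\frac{q_\theta\, p_\theta(x)}{p_q(x)}.
\end{equation}
The weights $\gamma_n$ are deterministic and positive, and are such that beliefs stay in the interior of $\mathbf S$. The last requirement is automatic when $\gamma_n\le 1$ for all $n$, and so in the case of underreaction that BFR study.\footnote{Their Section 4.3 specifies that $\gamma_n<1$. Our proof also accommodates early weights above one, as long as they leave every coordinate of the belief positive.}

\section{Underreaction and Learning}\label{sec:main}

As in BFR, the weights satisfy
\begin{equation}\label{eq:weights}
\text{(i) }\ \sum_n\gamma_n=+\infty,\qquad\qquad \text{(ii) }\ \sum_n e^{-c/\gamma_n}<+\infty\ \text{ for every } c>0.
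\end{equation}
Condition (ii) forces $\gamma_n\to0$, but allows a decay as slow as $1/\log^2 n$. The fit of a belief is
\[
V(q):=\sum_x p^*(x)\log p_q(x).
\]
Let $V^*$ be the maximum of this continuous function on $\mathbf S$, and let $C$ be the nonempty compact set of its maximizers. These are the best beliefs.\footnote{BFR write $C_{k^*}$ for this set. They introduce it as the component of rest points on which $V$ is constant and strictly larger than anywhere else in $\mathbf S$, which makes it the set of maximizers of $V$.}

\begin{theorem}[BFR, Theorem 1]\label{th:main}
For every interior prior $q_0$, with probability one, every limit point of $(q_n)_n$ belongs to $C$.
\end{theorem}

The map $p\mapsto\sum_xp^*(x)\log p(x)$ is strictly concave, so all best beliefs induce the same prediction. Over the whole of $\Delta(X)$, this map is maximized at $p^*$. We therefore recover the following consequence.

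\begin{corollary}[BFR]
With probability one, $p_{q_n}$ converges to the mixture in $\co\mathcal P$ closest to $p^*$ in Kullback-Leibler divergence. If $p^*\in\co\mathcal P$, the limit is $p^*$.
\end{corollary}

The proof, given in Section \ref{sec:proofs}, involves two objects. The first is the potential
\begin{equation}\label{eq:D}
D(q):=\inf_{\lambda\in C}K(\lambda,q),\qquad\text{where } K(\lambda,q):=\sum_{\theta:\,\lambda_\theta>0}\lambda_\theta\log\frac{\lambda_\theta}{q_\theta}\in[0,+\infty].
\end{equation}
It vanishes on $C$ and is finite in the interior of $\mathbf S$.

\medskip

The second is a partition of time. Given $t\in(0,1/2]$, set $n_0:=0$ and let $n_{j+1}$ be the first $n>n_j$ such that $\gamma_{n_j+1}+\dots+\gamma_n\ge t$. It exists by (i). The $j$-th \emph{block} is $I_j:=\{n_j+1,\dots,n_{j+1}\}$, and the weight that it gives to the observation $x$ is
\[
w_j(x):=\sum_{n\in I_j}\gamma_n\mathbf 1\{x_n=x\}.
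\]
The blocks depend on $t$ and on the weights, but not on the observations. Lemma \ref{lem:freq} shows that, with probability one,
\begin{equation}\label{eq:freq}
\lim_{j\to\infty}w_j(x)=t\,p^*(x)\qquad\text{for every }x\in X.
\end{equation}
This is the only probabilistic step, and it does not involve the beliefs. Lemma \ref{lem:descent} derives from (\ref{eq:freq}) the inequality announced in the introduction.

\medskip

The following example shows why we take an infimum in (\ref{eq:D}).

\begin{example}
Let $X=\{0,1\}$ and $p^*(1)=1/2$, and let three models give probabilities $1/4$, $1/2$ and $3/4$ to the observation $1$. The best beliefs form the segment $C=\{(s,1-2s,s):0\le s\le1/2\}$. For any fixed $\lambda\in C$, the function $K(\lambda,\cdot)$ is infinite at one end of the segment at least. It can thus be very large at beliefs whose gap in fit is zero, where nothing offsets the second-order errors. In contrast, $D$ vanishes on the whole segment. It is infinite at the unwanted rest points $(1,0,0)$ and $(0,0,1)$, so an upper bound on $D$ keeps the agent away from them.
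\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{Dependent Observations}

Independence serves only to establish (\ref{eq:freq}). Assume (i) and $\gamma_n\to 0$. The proof then shows that all limit points of $(q_n)_n$ lie in $C$ along \emph{any} sequence of observations that satisfies (\ref{eq:freq}) for every $t\in(0,1/2]$. For harmonic weights, this gives a statement with no probability in it.

\begin{proposition}\label{prop:harmonic}
Let $\gamma_n=1/n$, and let $(x_n)_n$ be any sequence whose empirical frequencies converge to $p^*$. For every interior prior, every limit point of $(q_n)_n$ belongs to $C$.
\end{proposition}

By the ergodic theorem, this applies to almost every path of a stationary ergodic process with marginal distribution $p^*$.

\subsection{Scope}

The proof of Theorem \ref{th:main} uses neither $p^*(x)>0$ nor $\sum_xp_\theta(x)=1$. It therefore covers the variant, mentioned by BFR, in which each $p_\theta$ is only required to be positive on the support of $p^*$: one deletes the other observations from $X$. BFR also describe the rest points and consider constant, random and observation-dependent weights, as well as noisy posteriors. These topics are separate from their Theorem 1, and we do not revisit them.

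\section{Literature}\label{sec:lit}

Theorem \ref{th:main} is due to BFR, and we know of no earlier proof than theirs that covers all the weights in (\ref{eq:weights}). Weighted sums of log-beliefs already appear in their paper, both to exclude each unwanted component (their Lemma 4) and to treat constant weights (their Theorem 3). We use such sums globally and minimize over the best beliefs. This removes the need for the differential equation, the limit-set theorem and the decomposition of the rest points. When $C$ consists of a point mass on $\theta^*$, our potential is $-\log q_{\theta^*}$, the quantity behind the analysis of correctly specified models in \citet{ens}.

\medskip

The rule (\ref{CBay}) coincides with the predictive recursion of \citet{nqz} and \citet{newton}. Building on \citet{gt}, \citet{tmg} prove its consistency when $p^*$ is a mixture of the models. \citet{mt} prove that, under misspecification, the predictions converge to the closest mixture. The last two papers allow much more general spaces than ours, but they assume $\sum_n\gamma_n^2<+\infty$. For such weights, the conclusion of Theorem \ref{th:main} is essentially contained in \citet{mt}; see also \citet{martin} for finite identifiable mixtures. Our inequality (\ref{eq:onestep}) is a form of the expansion in equation (5) of \citet{tmg}. Similar inequalities give the regret bounds of \citet{oll}, who call the rule Soft-Bayes. In the statistical papers, the second-order errors and the noise are summed over all periods, which is where square summability enters. We only sum them over one block at a time.

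\medskip

Two further ideas are borrowed. \citet{zhou} study stochastic mirror descent, with square-summable steps, through neighborhoods of the solution set defined by an entropy-like divergence. Our potential and our final step are in the same spirit. The use of condition (ii) together with an exponential inequality on windows of fixed total weight is classical; see \citet[Proposition 4.4]{benaim}. Lemma \ref{lem:freq} is the elementary case of independent variables.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

Let $d(q,q'):=\frac12\sum_\theta|q_\theta-q'_\theta|$ be the total variation distance. Besides the Borel-Cantelli lemma, we use two textbook inequalities.
\begin{itemize}
\item \emph{Hoeffding's inequality} \citep[Theorem 2]{hoeffding}. If $Y$ is a finite sum of independent random variables with values in $[0,b_n]$, then $\mathbb P(|Y-\mathbb EY|\ge\eta)\le2\exp(-2\eta^2/\sum_nb_n^2)$ for every $\eta>0$.
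\item \emph{Pinsker's inequality} \citep[Lemma 11.6.1]{ct}. For all $\lambda,q\in\mathbf S$, we have $2\,d(\lambda,q)^2\le K(\lambda,q)$.
\end{itemize}

Let $a:=\min_{\theta,x}p_\theta(x)>0$, so that $a\le p_q(x)\le1$ for all $q$ and $x$. Fix $t\in(0,1/2]$ and the corresponding blocks $I_j$. By (\ref{CBay}), $d(q_n,q_{n-1})\le\gamma_n$. The definition of $n_{j+1}$ then gives
\begin{equation}\label{eq:slow}
d(q_m,q_{n_j})<t\qquad\text{whenever } n_j\le m<n_{j+1}.
\end{equation}

\begin{lemma}\label{lem:freq}
Property (\ref{eq:freq}) holds with probability one.
\end{lemma}

\begin{proof}[ of Lemma \ref{lem:freq}]
The total weight $W_j:=\sum_{n\in I_j}\gamma_n$ lies between $t$ and $t+\gamma_{n_{j+1}}$. Hence $W_j\to t$ and $\mathbb E\,w_j(x)=W_j\,p^*(x)\to t\,p^*(x)$. For large $j$ we have $W_j\le1$, and so $\sum_{n\in I_j}\gamma_n^2\le\max_{n\in I_j}\gamma_n$. For such $j$ and any $\eta>0$, Hoeffding's inequality gives
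\[
\mathbb P\bigl(|w_j(x)-\mathbb E\,w_j(x)|\ge\eta\bigr)\le2\exp\Bigl(-\frac{2\eta^2}{\max_{n\in I_j}\gamma_n}\Bigr)\le2\sum_{n\in I_j}e^{-2\eta^2/\gamma_n}.
\]
The blocks are disjoint, so these bounds are summable in $j$ by (ii). We conclude by applying the Borel-Cantelli lemma to each $x\in X$ and each $\eta\in\{1,1/2,1/3,\dots\}$.
\end{proof}

\begin{lemma}\label{lem:descent}
Along any sequence of observations satisfying (\ref{eq:freq}), for all large $j$,
\begin{equation}\label{eq:descent}
D(q_{n_{j+1}})\le D(q_{n_j})-t\,\bigl(V^*-V(q_{n_j})\bigr)+\frac{3t^2}{a^2}.
\end{equation}
\end{lemma}

\begin{proof}[ of Lemma \ref{lem:descent}]
Take $j$ so large that $\gamma_n\le t$ on $I_j$. Let $n\in I_j$ and $\lambda\in C$. By (\ref{CBay}),
\[
\frac{q_{n,\theta}}{q_{n-1,\theta}}=1+u_\theta,\qquad\text{where } u_\theta:=\gamma_n\Bigl(\frac{p_\theta(x_n)}{p_{q_{n-1}}(x_n)}-1\Bigr)\in\Bigl[-\gamma_n,\frac{\gamma_n}{a}\Bigr].
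\]
Since $\log(1+u)\ge u-u^2$ for $u\ge-1/2$,
\begin{equation}\label{eq:onestep}
K(\lambda,q_{n-1})-K(\lambda,q_n)=\sum_\theta\lambda_\theta\log(1+u_\theta)\ge\gamma_n\Bigl(\frac{p_\lambda(x_n)}{p_{q_{n-1}}(x_n)}-1\Bigr)-\frac{\gamma_n^2}{a^2}.
\end{equation}
By (\ref{eq:slow}), $p_{q_{n-1}}(x_n)$ and $p_{q_{n_j}}(x_n)$ differ by at most $t$, so their logarithms differ by at most $t/a\le t/a^2$. Using $z-1\ge\log z$ and $\gamma_n\le t$ in (\ref{eq:onestep}), and then summing over $n\in I_j$, we obtain
\[
K(\lambda,q_{n_j})-K(\lambda,q_{n_{j+1}})\ge\sum_xw_j(x)\Bigl[\log\frac{p_\lambda(x)}{p_{q_{n_j}}(x)}-\frac{2t}{a^2}\Bigr].
\]
The bracket is bounded uniformly in $j$, $\lambda$ and $x$. By (\ref{eq:freq}), for all $j$ beyond a threshold that does not depend on $\lambda$, replacing $w_j(x)$ with $t\,p^*(x)$ changes the sum by at most $t^2/a^2$. As $V(\lambda)=V^*$, this yields
\[
K(\lambda,q_{n_{j+1}})\le K(\lambda,q_{n_j})-t\,\bigl(V^*-V(q_{n_j})\bigr)+\frac{3t^2}{a^2}.
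\]
Taking the infimum over $\lambda\in C$ on both sides gives (\ref{eq:descent}).
\end{proof}

\begin{proof}[ of Theorem \ref{th:main}]
Fix $\varepsilon\in(0,1]$. Each $K(\lambda,\cdot)$ is continuous from $\mathbf S$ to $[0,+\infty]$, so the set $\{D<\varepsilon\}=\bigcup_{\lambda\in C}\{K(\lambda,\cdot)<\varepsilon\}$ is open in $\mathbf S$. It contains $C$. Its complement is thus compact and contains no maximizer of $V$, so there is $\delta\in(0,\varepsilon]$ such that
\[
D(q)\ge\varepsilon\quad\Longrightarrow\quad V^*-V(q)\ge\delta.
\]
Choose $t:=a^2\delta/6$, which makes $3t^2/a^2=t\delta/2\le\varepsilon$, and write $D_j:=D(q_{n_j})$. By Lemmas \ref{lem:freq} and \ref{lem:descent}, with probability one, there is $J$ such that for all $j\ge J$,
\[
D_{j+1}\le D_j-\frac{t\delta}{2}\quad\text{if } D_j\ge\varepsilon,\qquad\qquad D_{j+1}<2\varepsilon\quad\text{if } D_j<\varepsilon.
\]
Since $D_J$ is finite and $D\ge0$, the first case cannot hold for every $j\ge J$. Once the second case occurs, the two inequalities keep $D_j$ below $2\varepsilon$ forever. By Pinsker's inequality, $d(q_{n_j},C)\le\sqrt\varepsilon$ for all large $j$. By (\ref{eq:slow}) and $t\le\varepsilon$,
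\[
\limsup_{n\to\infty}d(q_n,C)\le\sqrt\varepsilon+\varepsilon\qquad\text{with probability one.}
\]
Letting $\varepsilon$ run through $1,1/2,1/3,\dots$ shows that $d(q_n,C)\to0$ with probability one. As $C$ is closed, it contains every limit point of $(q_n)_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:harmonic}}

Fix $t\in(0,1/2]$ and $x\in X$. Let $e_n:=\frac1n\sum_{i\le n}\mathbf 1\{x_i=x\}-p^*(x)$, with $e_0:=0$. By assumption, $e_n\to0$. We have $\frac1n\bigl(\mathbf 1\{x_n=x\}-p^*(x)\bigr)=e_n-e_{n-1}+\frac1ne_{n-1}$. Summing over $I_j$ gives
\[
w_j(x)-W_j\,p^*(x)=e_{n_{j+1}}-e_{n_j}+\sum_{n\in I_j}\gamma_ne_{n-1}.
\]
Since $W_j\to t$, the right-hand side tends to zero, and (\ref{eq:freq}) holds for every $t\in(0,1/2]$. The proof of Theorem \ref{th:main} now applies to the given sequence, with this fact in place of Lemma \ref{lem:freq}. \hfill$\blacksquare$

\end{document}
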